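\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\TInt}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\genL}{\mathcal{L}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}
\title{Default Clustering on Networks: Uniqueness and Simulation of the Path to Failure}
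\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rare default clusters in a finite network in which each default raises the default intensities of the counterparties. The network is arbitrary and may have bounded degree. Total contagion may be arbitrarily strong, provided that each single exposure is small. We prove that the law of the default times, tilted by any amount towards large losses, satisfies a Poincar\'e inequality with a constant independent of the size and the geometry of the network. It follows that contagion produces no phase transition in the upper tail. At every loss level, up to the default of all names, the tail probability is given within a factor of order $N$ by a convex rate function, and the most likely path to failure is unique. Moreover, the tail probability can be estimated to any relative accuracy, and the conditioned process can be sampled, in polynomial time. When single exposures are not small, the estimation problem is NP-hard.
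\end{abstract}

\maketitle

\section{Introduction}

Defaults cluster, and one reason is that the failure of a firm weakens the firms exposed to it. Anyone who manages or supervises such a system faces three questions about a large loss. How likely is it? Does it come about in one way, or do several scenarios compete? Can its probability and its scenarios be computed, given that it is far too rare for direct simulation?

Spiliopoulos and Sowers \cite{SS} raised these questions for the intensity model of \cite{GSS}, in which all names interact through the average loss in the pool. They proved a large deviations principle. Its rate function is a relative entropy whose reference measure depends on the argument, so it is not visibly convex, and its extremals were explored numerically. Their analysis leaves open whether the most likely path is unique. It also does not apply to a network in which a name has a bounded number of counterparties, since no finite system of mean field equations is exact there.

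In this work we answer the three questions for the contagion channel of that model, on an arbitrary network. We require that the total exposure of each name, and the total exposure to each name, be bounded by some constant $K$, and that exogenous default rates lie between $1/K$ and $K$. We also require that each single exposure be below a threshold $\delta_0$ that depends on $K$ and the horizon but \emph{not} on the number $N$ of names. The constant $K$ is arbitrary, so one default may cause many others.

The heart of the analysis is Theorem \ref{T:gap}. It says that the Gibbs sampler which redraws one default time at a time has a spectral gap that is uniform in the network and in the strength of the tilt towards large losses. No Dobrushin-type contraction condition is available, because the total influence on a name is not small. The reason for the gap is a convexity that is special to large losses. In a system steered towards failure, an early default is worth more than a late one, since it has more time to spread. This makes the local field of each name almost decreasing in time. For a decreasing field, the second variation of the entropy is a perfect square plus a nonnegative term.

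Large deviations for portfolio losses go back to \cite{DDD} for static pools and to \cite{DRST} for mean field contagion. A law of large numbers for a network version of the model of \cite{GSS} is proved in \cite{SY}, and importance sampling for the pool is discussed in \cite{Survey}. Large deviations principles for interacting processes on graphs are known in mean field regimes, e.g., \cite{MacLaurin}, and after averaging over a sparse random graph \cite{BOPR}. Our network is fixed. In epidemiology, large outbreaks have been studied by semiclassical approximations \cite{HAS,TA} and by Markov chain Monte Carlo on trajectories \cite{FH,SMB}. We know of no earlier polynomial running time guarantee for the problem considered here.

Bounding a spectral gap by expanding the square of the generator is the Bochner method of \cite{BCDP}; see also \cite{KKO}. It has recently been applied to spin systems outside the Dobrushin regime in \cite{GJMPPS,Wang,LL}, and our two-site estimates are in the spirit of \cite{Wang}. Here the resulting quadratic form is not positive configuration by configuration, and the main work is to show that it is positive on average. One step is an integration by parts of the kind used in \cite{Chatterjee}. The role of the Frobenius norm in mean field approximations is known from \cite{BM,LMY}, the latter for log-concave measures.

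Our contribution is thus both structural and computational. Theorem \ref{T:tail} gives the tail and the unique path to failure at finite $N$. In particular, the rate function of \cite{SS} without systematic risk is strictly convex above the typical loss and has unique extremals, however strong the contagion (Corollary \ref{C:pool}). Theorem \ref{T:alg} gives the polynomial time algorithms. The restrictions are real. Large single exposures make the problem NP-hard, and convexity can fail in the lower tail and in the presence of the multiplicative systematic factor of \cite{SS}. The results also apply to SI epidemics with arbitrary bounded infectivity profiles, which have the same law.

Section \ref{S:model} introduces the model and Section \ref{S:main} states the main results. Section \ref{S:sim} presents the algorithm and the three counterexamples. The proofs of the main results are in Section \ref{S:proofs}, and Section \ref{S:concl} concludes.

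\section{Model and assumptions}\label{S:model}

Consider $N$ names with intensities and default times
\begin{equation}\label{E:sde}
\begin{aligned}
dY^i_t&=-\alpha_i(Y^i_t-\bar\lambda_i)\,dt+\sigma_i\sqrt{Y^i_t}\,dW^i_t+\sum_{j\ne i}\beta_{ij}\,d\one_{\{\tau_j\le t\}},\qquad Y^i_0=\lambda_{\circ,i},\\
\tau_i&=\inf\Big\{t\ge0:\int_0^tY^i_s\,ds\ge\mathfrak e_i\Big\}.
\end{aligned}
\end{equation}
All parameters are nonnegative, and the Brownian motions $W^i$ and the standard exponential variables $\mathfrak e_i$ are independent. The choice $\beta_{ij}=\beta_i^C/N$ gives the pool of \cite{GSS,SS} without systematic risk.

Fix a horizon $T$ and let $\TInt=[0,T]\cup\{\star\}$, where $\star$ is an isolated point regarded as later than $T$. We record $\tau_i=\star$ if name $i$ survives. Let $\mm$ be Lebesgue measure on $[0,T]$ plus a unit mass at $\star$. The law $\mu_\lambda$ on $\TInt$ with hazard rate $\lambda:[0,T]\to(0,\infty)$ has $\mm$-density $e^{w(s;\lambda)}$, where
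\[
w(s;\lambda)=\one_{\{s\le T\}}\log\lambda(s)-\int_0^{s\wedge T}\lambda(r)\,dr.
\]
Let $b_i$ solve $\dot b_i=1-\alpha_ib_i-\frac12\sigma_i^2b_i^2$ with $b_i(0)=0$, and put
\begin{equation}\label{E:cir}
a_i(t)=\lambda_{\circ,i}\dot b_i(t)+\alpha_i\bar\lambda_ib_i(t),\qquad h_{ij}(t)=\beta_{ij}\dot b_i(t)\one_{\{t>0\}}\quad(j\neq i).
\end{equation}
We use the conventions $h_{ii}=0$ and $h_{ij}(t-\star)=0$.

\begin{lemma}
The vector $\tau=(\tau_1,\dots,\tau_N)\in\TInt^N$ has law
\begin{equation}\label{E:law}
\BP(d\tau)=\prod_{i=1}^Ne^{w(\tau_i;\lambda_i)}\,\mm(d\tau_i),\qquad
\lambda_i(t)=\lambda_i(t;\tau)=a_i(t)+\sum_jh_{ij}(t-\tau_j).
\end{equation}
\end{lemma}

\begin{proof}
For deterministic $s\in\TInt^N$, let $\tilde\tau_i(s)$ be the default time of name $i$ when the other names default at the times $s_j$. It depends only on $(W^i,\mathfrak e_i)$. By the affine transform formula (\cite{DPS}, \cite[Lemma 4.1]{SS}), it has hazard rate $\lambda_i(\cdot;s)$. Condition on the first $n$ defaults, the last of them at time $t$, and let $s$ record them, with $s_i=\star$ for the survivors. By induction on $n$, the pairs $(W^i,\mathfrak e_i)$ of the survivors are independent, each conditioned on $\tilde\tau_i(s)>t$. The next default occurs at the smallest of their times $\tilde\tau_i(s)$. Multiplying the successive conditional densities gives \eqref{E:law}.
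\end{proof}

From now on we take \eqref{E:law} as the model, with general measurable $a_i$ and with general measurable $h_{ij}$ vanishing on $(-\infty,0]$. Equivalently, name $i$ defaults at the first ring among independent clocks: an exogenous clock with hazard rate $a_i$ and, for each $j$, a clock with hazard rate $h_{ij}$ that is started at $\tau_j$.

\begin{assumption}\label{A:bounded}
There are $K\ge1$ and a matrix $A$ with zero diagonal such that, for all $i$ and $j$,
\[
1/K\le a_i\le K,\qquad 0\le h_{ij}\le A_{ij},\qquad \sum_kA_{ik}\le K,\qquad\sum_kA_{ki}\le K.
\]
\end{assumption}

\begin{assumption}\label{A:small}
$\max_{i,j}A_{ij}\le\delta$.
\end{assumption}

In \eqref{E:cir} we have $\dot b_i(t)=\exp[-\int_0^t(\alpha_i+\sigma_i^2b_i)]\in(0,1]$, so we may take $A_{ij}=\beta_{ij}$. The bounds on $a_i$ hold when the parameters are bounded and the initial intensities are bounded away from zero. The pool of \cite{SS} has $\delta=O(1/N)$. Any graph of maximum degree $D$, with exposure $\beta/D$ on each edge, has $\delta=\beta/D$. Our results cover every \emph{fixed} sufficiently large $D$ as $N\to\infty$.

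Since the $a_i$ are arbitrary within their bounds, the results apply conditionally on a bounded systematic factor that enters the hazard rates additively. Throughout, $c$ and $C$ denote positive constants that depend only on $K$ and $T$ and may change from line to line. The same holds for the constants in $O(\cdot)$, except in the examples of Section \ref{SS:limits}.

\section{Problem formulation and main results}\label{S:main}

\subsection{Preliminaries}
Fix a nonempty portfolio $J\subset\{1,\dots,N\}$ and define
\[
L=\sum_{i\in J}\one_{\{\tau_i\le T\}},\qquad \Lambda(\theta)=\log\BE e^{\theta L},\qquad I_N(k)=\sup_{\theta\ge0}\{\theta k-\Lambda(\theta)\}.
\]
The function $I_N$ is convex. Chernoff's bound $\BP\{L\ge k\}\le e^{-I_N(k)}$ always holds, but at a first order phase transition it can be wrong by a factor exponential in $N$.

Let $\pi^\theta(d\tau)=e^{\theta L-\Lambda(\theta)}\BP(d\tau)$, with expectation $\BE^\theta$. More generally, we consider the probability measures
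\begin{equation}\label{E:tilt}
\pi(d\tau)\propto\exp\Big[\sum_{i=1}^N\big(\vartheta_i\one_{\{\tau_i\le T\}}+g_i(\tau_i)\big)\Big]\BP(d\tau),\qquad \vartheta_i\ge0,\quad|g_i|\le\delta,
\end{equation}
with measurable $g_i$. There is no upper bound on the $\vartheta_i$. Let $E_i$ be conditional expectation under $\pi$ given $(\tau_j)_{j\ne i}$, and set
\[
D_i=1-E_i,\qquad \EE(F)=\sum_{i=1}^N\BE_\pi(D_iF)^2 .
\]

\subsection{Main result: a uniform spectral gap}

\begin{theorem}\label{T:gap}
For every $K$ and $T$ there are $\delta_0>0$ and $\gamma>0$ with the following property. If Assumptions \ref{A:bounded} and \ref{A:small} hold with $\delta=\delta_0$, then for every measure $\pi$ of the form \eqref{E:tilt} and every $F\in L^2(\pi)$,
\[
\gamma\Var_\pi(F)\le\EE(F).
\]
\end{theorem}

For instance, $\Lambda''(\theta)\le N/\gamma$ for all $\theta\ge0$. Thus the mean loss under the tilt cannot jump.

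\subsection{The tail and the most likely path to failure}
Let $H$ denote relative entropy. For a family $\omega=(\omega_i)$ of probability measures on $\TInt$, put $\lambda_i^\omega(t)=a_i(t)+\sum_j\int h_{ij}(t-s)\,\omega_j(ds)$ and
\[
\bar I_N(k)=\inf\Big\{\sum_{i=1}^NH\big(\omega_i\,|\,\mu_{\lambda_i^\omega}\big):\ \sum_{i\in J}\omega_i[0,T]\ge k\Big\}.
\]
This is the variational formula of \cite{SS}, written for a network. Let $\|A\|_F^2=\sum_{i,j}A_{ij}^2$.

\begin{theorem}\label{T:tail}
Under the assumptions of Theorem \ref{T:gap}, let $k$ be an integer with $1\le k\le|J|$.
\begin{enumerate}
\item[(i)] We have
\[
\frac cN\,e^{-I_N(k)}\le\BP\{L\ge k\}\le e^{-I_N(k)}.
\]
\item[(ii)] There are deterministic probability measures $\omega_1,\dots,\omega_N$ on $\TInt$ such that, for every nonempty group $S$ of names and every $x\ge0$,
\[
\BP\Big\{\sup_{t\le T}\Big|\sum_{i\in S}\big(\one_{\{\tau_i\le t\}}-\omega_i[0,t]\big)\Big|>x+1\ \Big|\ L\ge k\Big\}\le CN^2e^{-cx^2/|S|}.
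\]
\item[(iii)] If $k<|J|$, then $|I_N(k)-\bar I_N(k)|\le C\|A\|_F^2$.
\end{enumerate}
\end{theorem}

Part (ii) is the uniqueness of the path to failure. Given a large loss, any prescribed sector or region with many more than $\log N$ names follows one deterministic default curve. Parts (i) and (ii) make no mean field approximation. Part (iii) measures the error of that approximation, which is $O(1)$ for the pool and $O(N/D)$ for degree $D$.

We now return to the pool $\beta_{ij}=\beta_i^C/N$, with all names in the portfolio. Let $\mathsf p_i$ be the parameter vector of name $i$, which lies in a type space $\mathcal P$. Assume that the types are bounded and that their empirical distribution converges weakly. By \cite[Theorems 5.8 and 3.1]{SS}, the measures $\boldsymbol\nu^N=N^{-1}\sum_i\delta_{(\mathsf p_i,\tau_i)}$ satisfy a large deviations principle with speed $N$ and a rate function $\bar H$ with compact level sets. The loss rate $L/N$ then has rate function
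\begin{equation}\label{E:SSrate}
I(\ell)=\inf\{\bar H(\nu):\nu(\mathcal P\times[0,T])=\ell\}.
\end{equation}
Let $\ell_0$ be the typical loss rate.

\begin{corollary}\label{C:pool}
Suppose in addition that the initial intensities are bounded away from zero. Then $I$ is strictly convex on $[\ell_0,1)$, and for each $\ell\in[\ell_0,1)$ the infimum in \eqref{E:SSrate} is attained at exactly one measure.
\end{corollary}

\section{Simulation of large default clusters}\label{S:sim}

\subsection{The algorithm}
We charge unit cost for real arithmetic, for $\exp$ and $\log$, for drawing a uniform random variable, and for evaluating $a_i$, $h_{ij}$ and their primitives. For the model \eqref{E:sde} these functions are explicit.

\begin{theorem}\label{T:alg}
Under the assumptions of Theorem \ref{T:gap}, there are randomized algorithms that, given the network, $1\le k\le|J|$ and $\eps\in(0,1/2)$,
\begin{enumerate}
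\item[(i)] return $\BP\{L\ge k\}$ within a factor $1\pm\eps$, with probability at least $3/4$, in time polynomial in $N$ and $1/\eps$;
\item[(ii)] return a vector of default times whose law is within $\eps$ of $\BP\{\,\cdot\,|\,L\ge k\}$ in total variation, in time polynomial in $N$ and $\log(1/\eps)$.
\end{enumerate}
\end{theorem}

The running times do not depend on how rare the event is. The algorithm samples $\pi^\theta$ by repeatedly redrawing the default time of a random name from its conditional law. It raises $\theta$ in steps of $1/N$ until $\{L\ge k\}$ is no longer rare, and then removes the tilt. No variational problem has to be solved.

\subsection{The limits of the theory}\label{SS:limits}
We first show that Assumption \ref{A:small} cannot be dropped, and that $\delta_0$ must depend on $K$ unless $\mathrm{NP}\subset\mathrm{BPP}$.

\begin{proposition}\label{P:hard}
Let $T=1$. For every $\delta\in(0,1]$ there is $K$ such that, on networks satisfying Assumptions \ref{A:bounded} and \ref{A:small}, it is NP-hard to approximate $\BP\{L=|J|\}$ within a factor $e^N$.
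\end{proposition}

\begin{proof}
For some $\varrho>1$, it is NP-hard to approximate within a factor $\varrho$ the size $v$ of a minimum vertex cover of a cubic graph \cite{AK}. Given such a graph, take one name for each vertex and each edge, and let $J$ be the set of edges. Then $v\ge|J|/3=N/5$. Let $K\ge3$ and $a_i=1/K$. Let $h_{ij}=\delta$ on $(0,\infty)$ if $j$ is an endpoint of the edge $i$, and $h_{ij}=0$ otherwise.

If all edges default, then at least $v$ exogenous clocks have rung. Conversely, all edges default if the vertices of a minimum cover default by time $1/2$ and each edge is hit within a further time $1/2$. Hence
\[
(\delta/4)^NK^{-v}\le\BP\{L=|J|\}\le2^NK^{-v}.
\]
An approximation within $e^N$ therefore determines $v$ with relative error $O(\log(8/\delta)/\log K)$. Take $K$ large.
\end{proof}

The next two examples show that Corollary \ref{C:pool} is specific to the upper tail and to contagion. In both, the pool is homogeneous, $T=1$ and $\alpha=\sigma=0$.

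\begin{example}[The lower tail]
Take $\lambda_\circ=1$ and $\beta^C=\beta\ge2$. Then $\BP\{L=0\}=e^{-N}$, so $I(0)\le1$. After $j\le N/2$ defaults, the next one arrives at rate $r_j=(N-j)(1+\beta j/N)\ge N$. By Chernoff's bound,
\[
\BP\{L\le N/2\}\le e^{-0.9N}\prod_{0\le j\le N/2}(1-0.9N/r_j)^{-1}.
\]
The exponential growth rate of the product tends to zero as $\beta\to\infty$, by dominated convergence. So for large $\beta$ we have $I\ge0.8$ on $[0,1/2)$, and $\ell_0\ge1/2$. Convexity on $[0,\ell_0]$ would give $I(1/4)\le3/4$, so it fails.
\end{example}

\begin{example}[A multiplicative systematic factor]
Take $\beta^C=0$, and add to \eqref{E:sde} the term $(c_*/N)^{1/2}Y^i_t\,dX_t$ with a common Brownian motion $X$. The rate function of \cite[Theorem 3.10]{SS} reduces to
\[
I(\ell)=\inf_{\psi(0)=0}\Big\{d\Big(\ell\,\Big|\,1-\exp\Big[-\lambda_\circ\int_0^1e^{\psi}\Big]\Big)+\frac1{2c_*}\int_0^1\dot\psi^2\Big\},
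\]
where $d$ is the relative entropy of Bernoulli laws. Let $\lambda_\circ=e^{-n}$ and $c_*=n^3$, with $n\to\infty$. If $\sup\psi\le n-2$, the first term at $\ell=1/4$ is at least $d(1/4\,|\,e^{-2})>0$. Otherwise $\int\dot\psi^2\ge(n-2)^2$. Hence $I(1/4)\ge(1-o(1))/(2n)$. A linear $\psi$ of slope $n+O(\log n)$ gives $I(1/2)\le(1+o(1))/(2n)$. Since $\ell_0<1/4$, convexity on $[\ell_0,1)$ would require $I(1/2)\ge2I(1/4)$, so it fails for large $n$.
\end{example}

\section{Proof of the main results}\label{S:proofs}

The proof of Theorem \ref{T:gap} has three parts. In Subsection \ref{SS:mono} we show that the local fields are almost decreasing. In Subsection \ref{SS:convex} we show that this makes a certain quadratic form positive. In Subsection \ref{SS:bochner} we identify this form in the square of the generator. The other results are deduced in Subsection \ref{SS:conseq}.

Until then, $\delta\le1$ is a free parameter and $\pi$ is as in \eqref{E:tilt}. We write $\BE$, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the expectation, norm and inner product of $L^2(\pi)$. After subtracting constants we may assume that $g_i(\star)=0$ and $|g_i|\le2\delta$. A measure on $\TInt$ and its $\mm$-density are denoted by the same letter.

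\subsection{Conditional laws}
Up to a constant, the logarithm of the density of $\pi$ is
\[
\Phi(\tau)=\sum_k\big\{\vartheta_k\one_{\{\tau_k\le T\}}+g_k(\tau_k)+w(\tau_k;\lambda_k)\big\}.
\]
Note that $1/K\le\lambda_k\le2K$ and that $\lambda_k$ does not depend on $\tau_k$. The derivative of $w$ in $\lambda$ is
\[
w'(s;\lambda)[v]=\one_{\{s\le T\}}\frac{v(s)}{\lambda(s)}-\int_0^{s\wedge T}v(r)\,dr,
\]
and if $\lambda\ge1/K$ and $\lambda+v\ge1/K$, then
\begin{equation}\label{E:taylor}
0\le w(s;\lambda)+w'(s;\lambda)[v]-w(s;\lambda+v)\le C\,\one_{\{s\le T\}}v(s)^2.
\end{equation}
Put $\eps_{ii}=0$ and $\eps_{ij}=A_{ij}+A_{ji}+\sum_kA_{ki}A_{kj}$ for $i\ne j$. Our assumptions give
\begin{equation}\label{E:eps}
\|A\|_{\ell^2\to\ell^2}\le K,\qquad A_{ij}\le\eps_{ij}=\eps_{ji}\le C\delta,\qquad\sum_j\eps_{ij}\le C,\qquad\sum_j\eps_{ij}^2\le C\delta.
\end{equation}
Let $\nu_i$ be the conditional law of $\tau_i$ given the other coordinates. We write $\tau^{i\to s}$ for $\tau$ with its $i$th coordinate replaced by $s$.

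\begin{lemma}\label{L:cond}
\textup{(a)} We have $\nu_i(ds)=Z_i^{-1}e^{\eta_i(s)}\mu_{\lambda_i}(ds)$, where $\eta_i(\star)=0$ and
\begin{equation}\label{E:field}
\eta_i(t)=\vartheta_i+\sum_kw'(\tau_k;\lambda_k)[h_{ki}(\cdot-t)]+O(\delta),\qquad t\in[0,T].
\end{equation}
In particular, $ce^{\vartheta_i}\le Z_i\le Ce^{\vartheta_i}$, and on $[0,T]$ we have $|\eta_i-\vartheta_i|\le C_0$ and $c\le\nu_i\le C$, where $C_0$ depends only on $K$ and $T$.

\textup{(b)} Let $i\ne j$. Given the other coordinates, $(\tau_i,\tau_j)$ has a density $\rho_{ij}(s,t)$ with respect to the product of its conditional marginals, and $|\log\rho_{ij}|\le C\eps_{ij}$. The difference $\log\rho_{ij}(s,t)-\Phi(\tau^{i\to s,j\to t})$ is a function of $s$ plus a function of $t$. Changing $\tau_j$ multiplies $\nu_i$ by a factor $e^{O(\eps_{ij})}$.
\end{lemma}

\begin{proof}
The field $\eta_i(t)$ is $\vartheta_i+g_i(t)$ plus the change in $\sum_{k\ne i}w(\tau_k;\lambda_k)$ when $\tau_i$ is moved from $\star$ to $t$. By \eqref{E:taylor}, linearizing at the actual $\lambda_k$ costs $O(\sum_kA_{ki}^2)=O(\delta)$. The sum in \eqref{E:field} is $O(\sum_kA_{ki})=O(1)$, and the bounds in (a) follow because $\vartheta_i\ge0$.

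For (b), take a mixed second difference of $\Phi$ in $(\tau_i,\tau_j)$. The terms $k=i$ and $k=j$ contribute $O(A_{ij})$ and $O(A_{ji})$, and any other term contributes $O(A_{ki}A_{kj})$. So the conditional density is a function of $s$, times a function of $t$, times $e^{O(\eps_{ij})}$. This gives all the claims.
\end{proof}

\subsection{The local fields are almost decreasing}\label{SS:mono}
Let $\Cone$ be the set of nonincreasing functions from $[0,T]$ to $[0,C_0]$. Let $\xi_i=\xi_i(\tau)$ be the distance in $L^2[0,T]$ from $\eta_i-\vartheta_i$ to $\Cone$. This distance need not be small for every $\tau$, but it is small in the following sense.

\begin{lemma}\label{L:mono}
For every $i$ and every bounded measurable $G$ on $\TInt^N$,
\[
\|\xi_iG\|^2\le C\delta\big(\|G\|^2+\EE(G)\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the fluctuating part of the field.} Fix $i$ and $t$, and put
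\[
X_k=D_k\big(w'(\tau_k;\lambda_k)[h_{ki}(\cdot-t)]\big),\qquad M=M_i(t)=\sum_kX_k.
\]
Then $E_kX_k=0$, $|X_k|\le CA_{ki}$ and $|M|\le C$. For $l\ne k$, changing $\tau_l$ changes $\lambda_k$ by at most $A_{kl}$ and $\nu_k$ by a factor $e^{O(\eps_{kl})}$. It therefore changes $X_k$ by at most $CA_{ki}\eps_{kl}$. Hence
\[
|D_lM|\le CA_{li}+C\sum_kA_{ki}\eps_{kl}\le C\delta.
\]
Since $E_kX_k=0$,
\[
\|MG\|^2=\sum_k\BE\Big[X_k\big\{MG^2-(E_kM)(E_kG)^2\big\}\Big].
\]
The expression in braces equals $M\,(D_kG)(2G-D_kG)+(D_kM)(E_kG)^2$. By the Cauchy--Schwarz inequality and $\sum_kA_{ki}^2\le K\delta$,
\[
\|MG\|^2\le C\sqrt\delta\,\|MG\|\,\EE(G)^{1/2}+C\delta\,\EE(G)+C\delta\|G\|^2.
\]
Consequently
\begin{equation}\label{E:M}
\|M_i(t)G\|^2\le C\delta\big(\|G\|^2+\EE(G)\big).
\end{equation}

\emph{Step 2: the averaged part preserves monotonicity.} For $\zeta:[0,T]\to[-C_0,C_0]$ define
\[
\KK_k\zeta(r)=\frac1{Z_k}\int_{\{s>r\}}\big(e^{\vartheta_k+\zeta(r)}-e^{\vartheta_k+\zeta(s)}\big)\,\mu_{\lambda_k}(ds),\qquad r\in[0,T].
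\]
The domain of integration includes $\star$, where we set $\vartheta_k+\zeta(\star)=0$. If $\zeta\in\Cone$, the integrand is nonnegative and nonincreasing in $r$, and the domain shrinks as $r$ grows. So $\KK_k\zeta$ is then nonnegative and nonincreasing. This is where $\vartheta_k\ge0$ is essential.

For $\zeta=\eta_k-\vartheta_k$ we have $\KK_k\zeta(r)=\nu_k(r)/\lambda_k(r)-\nu_k\{s>r\}$. Therefore, for deterministic $v$,
\[
E_k\,w'(\tau_k;\lambda_k)[v]=\int_0^Tv(r)\,\KK_k(\eta_k-\vartheta_k)(r)\,dr,
\]
and \eqref{E:field} becomes
\begin{equation}\label{E:TAP}
\eta_i(t)-\vartheta_i=\sum_k\int_0^{T-t}h_{ki}(r)\,\KK_k(\eta_k-\vartheta_k)(t+r)\,dr+M_i(t)+O(\delta).
\end{equation}

\emph{Step 3: a backward Gronwall argument.} For $B\ge1$ let $|f|_B^2=\int_0^Te^{2Bt}f(t)^2dt$. By Young's inequality, the function $t\mapsto\int_t^T|f|$ has norm at most $|f|_B/B$. Since $Z_k\ge ce^{\vartheta_k}$,
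\[
|\KK_k\zeta-\KK_k\zeta'|(r)\le C|\zeta-\zeta'|(r)+C\int_r^T|\zeta-\zeta'|.
\]
Thus $|\KK_k\zeta-\KK_k\zeta'|_B\le C_1|\zeta-\zeta'|_B$, with $C_1\ge1$ independent of $B$. Fix $B=2KC_1$.

Let $\tilde\xi_k\ge\xi_k$ be the distance from $\eta_k-\vartheta_k$ to $\Cone$ in the norm $|\cdot|_B$, and let $\zeta_k\in\Cone$ attain it. Replace $\eta_k-\vartheta_k$ by $\zeta_k$ in the sum in \eqref{E:TAP}. By Step 2, the result is a nonnegative nonincreasing function of $t$. Truncating it at $C_0$ gives an element of $\Cone$ and does not increase its distance from $\eta_i-\vartheta_i$. Hence
\[
\tilde\xi_i\le\frac1{2K}\sum_kA_{ki}\,\tilde\xi_k+|M_i|_B+C\delta.
\]
Multiply by $|G|$, take norms in $L^2(\pi)$ and maximize over $i$. Since $\sum_kA_{ki}\le K$,
\[
\max_i\|\tilde\xi_iG\|\le2\max_i\big\|\,|M_i|_B\,G\big\|+C\delta\|G\|.
\]
Integrating \eqref{E:M} in $t$ completes the proof.
\end{proof}

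\subsection{Convexity along decreasing fields}\label{SS:convex}
In this subsection $\tau$ is fixed. Let $u_1,\dots,u_N$ be signed measures on $\TInt$ with total mass zero and bounded densities. Define
\[
m_i=|u_i|_\TV=\int|u_i|\,d\mm,\qquad q_i=\int\frac{u_i^2}{\nu_i}\,d\mm,\qquad v_i(r)=\sum_j\int h_{ij}(r-t)\,u_j(dt).
\]
Note that $m_i^2\le q_i$ and $|v_i|\le\sum_jA_{ij}m_j$. The second variation of the entropy functional involves the quantities
\begin{equation}\label{E:Q}
Q_i=q_i-2\int w'(s;\lambda_i)[v_i]\,u_i(ds)+\int_0^T\frac{v_i^2}{\lambda_i^2}\,\nu_i\,dt.
\end{equation}

\begin{lemma}\label{L:convex}
There is $c_0\in(0,1]$, depending only on $K$ and $T$, such that
\[
\sum_iQ_i\ge c_0\sum_iq_i-C\sum_i\xi_im_i\sqrt{q_i}.
\]
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. On $[0,T]$ put
\[
\varphi(t)=\int_0^tu,\qquad y(t)=\int_0^t\lambda,\qquad\Psi=e^y\varphi^2,\qquad R=u-\frac{\nu v}\lambda+\lambda\varphi.
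\]
Since $u$ has mass zero, $u\{s>t\}=-\varphi(t)$ and $u(\star)=-\varphi(T)$. Therefore
\begin{align*}
Q&=\int_0^T\frac{(u-\nu v/\lambda)^2}\nu\,dt-2\int_0^Tv\varphi\,dt+\frac{\varphi(T)^2}{\nu(\star)}\\
&=\int_0^T\frac{R^2}\nu\,dt-\int_0^T\frac\lambda\nu\,(2u\varphi+\lambda\varphi^2)\,dt+\frac{\varphi(T)^2}{\nu(\star)}.
\end{align*}
Now $\lambda/\nu=Ze^{y-\eta}$ and $1/\nu(\star)=Ze^{y(T)}$. This gives the key identity
\begin{equation}\label{E:square}
Q=\int_0^T\frac{R^2}\nu\,dt+Z\Big(\Psi(T)-\int_0^T\dot\Psi\,e^{-\eta}\,dt\Big).
\end{equation}
Let $\zeta\in\Cone$ be nearest to $\eta-\vartheta$ in $L^2[0,T]$. The function $e^{-\vartheta-\zeta}$ is nondecreasing and at most $1$, while $\Psi\ge0$ and $\Psi(0)=0$. Integration by parts gives $\int_0^T\dot\Psi\,e^{-\vartheta-\zeta}\,dt\le\Psi(T)$. Moreover,
\[
Z\,|e^{-\eta}-e^{-\vartheta-\zeta}|\le C|\eta-\vartheta-\zeta|,\qquad \|\dot\Psi\|_{L^2[0,T]}\le Cm\sqrt q,
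\]
where we used $|\varphi|\le m$ and $\nu\le C$. So \eqref{E:square} yields
\begin{equation}\label{E:Qlow}
Q_i\ge c\int_0^TR_i^2\,dt-C\xi_im_i\sqrt{q_i}.
\end{equation}

Next we recover the $u_i$ from the $R_i$. Because $h_{ij}$ vanishes on $(-\infty,0]$,
\[
|u_i(t)|\le|R_i(t)|+C\int_0^t|u_i|+C\sum_jA_{ij}\int_0^t|u_j|.
\]
By \eqref{E:eps}, the function $U(t)=(\sum_iu_i(t)^2)^{1/2}$ satisfies $U(t)\le(\sum_iR_i(t)^2)^{1/2}+C\int_0^tU$. Gronwall's inequality gives $\int_0^TU^2\le C\sum_i\int_0^TR_i^2$. Since $m_i\le2\int_0^T|u_i|$, we obtain from \eqref{E:Qlow} that
\[
\sum_iQ_i\ge c\sum_im_i^2-C\sum_i\xi_im_i\sqrt{q_i}.
\]
On the other hand, \eqref{E:Q} and \eqref{E:eps} give directly $\sum_iQ_i\ge\sum_iq_i-C\sum_im_i^2$. A convex combination of these two bounds eliminates $\sum_im_i^2$ and proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T:gap}}\label{SS:bochner}
Let $\genL=\sum_iD_i$. This is a bounded nonnegative self-adjoint operator with $\la F,\genL F\ra=\EE(F)$. Its kernel consists of the constants, because $\pi$ is equivalent to a product measure. By the spectral theorem and density, it suffices to prove $\|\genL F\|^2\ge\gamma\,\EE(F)$ for bounded $F$. Put
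\[
F_i=D_iF,\qquad\EE=\EE(F)=\sum_i\|F_i\|^2,\qquad\SSS=\sum_{i\ne j}\|D_jF_i\|^2.
\]
We call a quantity \emph{negligible} if it is $O(\sqrt\delta\,(\EE+\SSS))$.

We shall apply Lemma \ref{L:convex} to the random signed measures
\[
u_i(ds)=F_i(\tau^{i\to s})\,\nu_i(ds).
\]
They have mass zero, and $u_i$ does not depend on $\tau_i$. Also $q_i=E_iF_i^2$, so $\sum_i\BE m_i^2\le\sum_i\BE q_i=\EE$.

For $i\ne j$, let $E_{ij}$ be conditional expectation given all coordinates except $\tau_i$ and $\tau_j$, and let $p_{ij}$ be the corresponding conditional law of $\tau_i$. Define
\[
u_{ij}(ds)=(E_jF_i)(\tau^{i\to s})\,p_{ij}(ds).
\]
This measure has mass zero and depends on neither $\tau_i$ nor $\tau_j$, and $\|\,|u_{ij}|_\TV\|\le\|F_i\|$. We have $u_i-u_{ij}=(D_jF_i)\nu_i+(E_jF_i)(\nu_i-p_{ij})$, and $|d\nu_i/dp_{ij}-1|\le C\eps_{ij}$ by Lemma \ref{L:cond}(b). Hence
\begin{equation}\label{E:d}
d_{ij}:=\big\|\,|u_i-u_{ij}|_\TV\big\|\le\|D_jF_i\|+C\eps_{ij}\|F_i\|,\qquad\text{so that}\qquad\sum_{i\ne j}d_{ij}^2\le C(\EE+\SSS).
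\end{equation}

\emph{Step 1: expansion of the square.} Since $E_iF_i=E_jF_j=0$,
\[
\la F_i,F_j\ra=\la D_jF_i,D_iF_j\ra-\la E_jF_i,E_iF_j\ra.
\]
By Lemma \ref{L:cond}(b), the operator $E_iE_j-E_{ij}$ has norm at most $C\eps_{ij}$. Let $F'=F-E_{ij}F$. Then
\[
F'=F_i+E_iF_j+(E_iE_j-E_{ij})F',
\]
so $\|F'\|\le2(\|F_i\|+\|F_j\|)$ when $\delta$ is small. Moreover $D_jF_i-D_iF_j=(E_jE_i-E_iE_j)F'$, which has norm at most $C\eps_{ij}\|F'\|$. By \eqref{E:eps},
\[
\sum_{i\ne j}\la D_jF_i,D_iF_j\ra=\SSS-\frac12\sum_{i\ne j}\|D_jF_i-D_iF_j\|^2\ge\SSS-C\delta\,\EE.
\]
Thus
\begin{equation}\label{E:step1}
\|\genL F\|^2\ge\EE+\SSS-\sum_{i\ne j}\la E_jF_i,E_iF_j\ra-C\delta\,\EE.
\end{equation}

\emph{Step 2: the cross terms.} Because $u_{ij}$ has mass zero,
\[
\la E_jF_i,E_iF_j\ra=\BE\iint\big(\rho_{ij}(s,t)-1\big)\,u_{ij}(ds)\,u_{ji}(dt).
\]
Replacing $\rho_{ij}-1$ by $\log\rho_{ij}$ costs at most $C\eps_{ij}^2\|F_i\|\|F_j\|$. Replacing next $u_{ij}$ by $u_i$ and $u_{ji}$ by $u_j$ costs at most $C\eps_{ij}(d_{ij}\|F_j\|+d_{ji}\|F_i\|)$. The sum of these errors is negligible, since
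\[
\sum_{i\ne j}\eps_{ij}d_{ij}\|F_j\|\le\Big(\sum_{i\ne j}d_{ij}^2\Big)^{1/2}\Big(\sum_j\|F_j\|^2\sum_i\eps_{ij}^2\Big)^{1/2}\le C\sqrt\delta\,(\EE+\SSS).
\]
Functions of $s$ alone or of $t$ alone integrate to zero against $u_i(ds)u_j(dt)$. By Lemma \ref{L:cond}(b), the sum in \eqref{E:step1} therefore differs by a negligible amount from $\BE\,\Xi$, where
\[
\Xi=\sum_{i\ne j}\iint\Phi(\tau^{i\to s,j\to t})\,u_i(ds)\,u_j(dt).
\]

\emph{Step 3: evaluation of $\Xi$.} Only the terms $w(\tau_k;\lambda_k)$ of $\Phi$ contribute. Write
\[
\Delta_{kj}^t=h_{kj}(\cdot-t)-h_{kj}(\cdot-\tau_j),
\]
so that $|\Delta_{kj}^t|\le A_{kj}$ and $\sum_j\int\Delta_{kj}^t\,u_j(dt)=v_k$.

By \eqref{E:taylor}, the term $k=i$ is
\[
w(s;\lambda_i+\Delta_{ij}^t)=w(s;\lambda_i)+w'(s;\lambda_i)[\Delta_{ij}^t]+O(A_{ij}^2).
\]
Together with the symmetric term $k=j$, it contributes to $\Xi$ the amount
\[
2\sum_i\int w'(s;\lambda_i)[v_i]\,u_i(ds)+O\Big(\sum_{i,j}A_{ij}^2m_im_j\Big).
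\]

For $k\notin\{i,j\}$, the integral of $\lambda_k$ is additive in $s$ and $t$ and drops out. Up to functions of one variable, the remaining term is
\[
-\one_{\{\tau_k\le T\}}\frac{\Delta_{ki}^s(\tau_k)\,\Delta_{kj}^t(\tau_k)}{\lambda_k(\tau_k)^2}+O(\delta A_{ki}A_{kj}).
\]
Integrate, sum over $i\ne j$, and add the diagonal terms $i=j$ at a cost $O(\sum_iA_{ki}^2m_i^2)$. The contribution of $k$ is then
\[
-\one_{\{\tau_k\le T\}}\frac{v_k(\tau_k)^2}{\lambda_k(\tau_k)^2}+O\Big(\sum_iA_{ki}^2m_i^2+\delta\Big(\sum_iA_{ki}m_i\Big)^2\Big).
\]
By \eqref{E:eps}, all the errors add up to $O(\delta\sum_im_i^2)$, whose expectation is negligible. Up to a negligible amount,
\begin{equation}\label{E:step3}
\BE\,\Xi=\sum_i\BE\Big[2\int w'(s;\lambda_i)[v_i]\,u_i(ds)-\one_{\{\tau_i\le T\}}\frac{v_i(\tau_i)^2}{\lambda_i(\tau_i)^2}\Big].
\end{equation}

\emph{Step 4: averaging over $\tau_i$.} Let $\bar v_i(r)=E_i[v_i(r)]$ for each fixed $r$. Neither $\bar v_i$ nor $\lambda_i$ depends on $\tau_i$, so
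\begin{equation}\label{E:avg}
\BE\Big[\one_{\{\tau_i\le T\}}\frac{\bar v_i(\tau_i)^2}{\lambda_i(\tau_i)^2}\Big]=\BE\int_0^T\frac{\bar v_i^2}{\lambda_i^2}\,\nu_i\,dt.
\end{equation}
Since $u_{ji}$ does not depend on $\tau_i$, we have for all $r$
\[
|v_i(r)-\bar v_i(r)|\le z_i:=\sum_{j\ne i}A_{ij}\big(|u_j-u_{ji}|_\TV+E_i|u_j-u_{ji}|_\TV\big).
\]
By \eqref{E:d},
\[
\sum_i\|z_i\|^2\le4\sum_i\Big(\sum_jA_{ij}^2\Big)\Big(\sum_{j\ne i}d_{ji}^2\Big)\le C\delta(\EE+\SSS).
\]
Also $|v_i|\le\sum_jA_{ij}m_j$, and $\sum_i\|\sum_jA_{ij}m_j\|^2\le K^2\EE$. So after summing over $i$, we may replace $\bar v_i$ by $v_i$ on both sides of \eqref{E:avg} at a negligible cost. Combining this with \eqref{E:step1}, \eqref{E:step3} and $\EE=\sum_i\BE q_i$, we arrive at
\begin{equation}\label{E:step4}
\|\genL F\|^2\ge\SSS+\BE\sum_iQ_i-C\sqrt\delta\,(\EE+\SSS).
\end{equation}

\emph{Step 5: conclusion.} We have $D_im_i=0$. For $j\ne i$, the variable $|u_{ij}|_\TV$ does not depend on $\tau_j$, so
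\[
\|D_jm_i\|\le\big\|m_i-|u_{ij}|_\TV\big\|\le d_{ij}.
\]
Lemma \ref{L:mono} with $G=m_i$, together with \eqref{E:d}, gives $\sum_i\|\xi_im_i\|^2\le C\delta(\EE+\SSS)$. By the Cauchy--Schwarz inequality, $\BE\sum_i\xi_im_i\sqrt{q_i}$ is negligible. Lemma \ref{L:convex} and \eqref{E:step4} now give
\[
\|\genL F\|^2\ge\SSS+c_0\,\EE-C\sqrt\delta\,(\EE+\SSS).
\]
Choose $\delta_0$ small enough for Step 1 and such that $C\sqrt{\delta_0}\le c_0/2$. The theorem follows with $\gamma=c_0/2$. \qed

\subsection{Proof of the consequences}\label{SS:conseq}
We return to the notation $\BE$ for expectation under $\BP$. For $\theta\ge0$ put
\[
P_k(\theta)=\pi^\theta\{L\ge k\},\qquad V=e^{-\theta(L-k)}\one_{\{L\ge k\}}\in[0,1].
\]
For every event $\mathsf B$,
\begin{equation}\label{E:untilt}
\BP(\mathsf B\cap\{L\ge k\})=e^{\Lambda(\theta)-\theta k}\,\BE^\theta[V\one_{\mathsf B}].
\end{equation}
By Lemma \ref{L:cond}(a), $\pi^\theta\{\tau_i=\star\}\le Ce^{-\theta}$ for $i\in J$. Hence
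\begin{equation}\label{E:large}
P_k(\theta)\ge1-CNe^{-\theta}.
\end{equation}

\begin{lemma}\label{L:two}
Under the assumptions of Theorem \ref{T:gap}, let $\theta\ge0$.
\begin{enumerate}
\item[(a)] $\BE^\theta V\ge\pi^\theta\{L=k\}\ge\gamma P_k(\theta)(1-P_k(\theta))/N$.
\item[(b)] If $G=\sum_{i\in S}f_i(\tau_i)$ with $|f_i|\le1$, then $\pi^\theta\{|G-\BE^\theta G|\ge x\}\le2e^{-cx^2/|S|}$ for all $x\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F=\one_{\{L\ge k\}}$. One coordinate changes $L$ by at most one, so
\[
\BE^\theta(D_iF)^2=\BE^\theta[F(1-E_iF)]\le\pi^\theta\{L=k\}.
\]
Apply Theorem \ref{T:gap}.

(b) For $|s|\le\delta_0$, the tilt of $\pi^\theta$ by $e^{sG}$ is of the form \eqref{E:tilt}. Under it, $G$ has variance at most $|S|/\gamma$. Hence $\log\BE^\theta e^{s(G-\BE^\theta G)}\le s^2|S|/(2\gamma)$ for such $s$. We may assume $x\le2|S|$. Apply Chernoff's bound with $s=\pm\min(\gamma,\delta_0/2)\,x/|S|$.
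\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail}]
(i) The upper bound is Chernoff's. If $P_k(0)\ge1/2$, take $\theta=0$. Otherwise use \eqref{E:large} and continuity to choose $\theta$ with $P_k(\theta)=1/2$. In both cases $\BE^\theta V\ge c/N$. The lower bound follows from \eqref{E:untilt} and $\Lambda(\theta)-\theta k\ge-I_N(k)$.

(ii) For the same $\theta$, \eqref{E:untilt} gives $\BP(\mathsf B\,|\,L\ge k)\le CN\pi^\theta(\mathsf B)$. Let $\omega_i$ be the marginals of $\pi^\theta$. The function $t\mapsto\sum_{i\in S}\omega_i[0,t]$ is continuous, so $[0,T]$ can be cut into at most $|S|$ intervals on each of which it grows by at most one. By monotonicity, the supremum in (ii) exceeds the maximum over the endpoints by at most one. Apply Lemma \ref{L:two}(b) at each endpoint.

(iii) Let $\omega$ be admissible in the definition of $\bar I_N(k)$. Under $\bigotimes_i\omega_i$, the function $\lambda_i$ is independent of $\tau_i$, and $\lambda_i(t)$ has mean $\lambda_i^\omega(t)$ and variance at most $\sum_jA_{ij}^2$. By \eqref{E:law} and \eqref{E:taylor},
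\[
H\Big(\bigotimes_i\omega_i\,\Big|\,\BP\Big)\le\sum_iH(\omega_i\,|\,\mu_{\lambda_i^\omega})+C\|A\|_F^2.
\]
By the entropy inequality, the left side is at least $\theta k-\Lambda(\theta)$ for every $\theta\ge0$. Thus $I_N(k)\le\bar I_N(k)+C\|A\|_F^2$.

Conversely, take $\theta=0$ if $\BE L\ge k$. Otherwise choose $\theta$ with $\BE^\theta L=k$, which is possible because $k<|J|$. The marginals $\omega_i$ of $\pi^\theta$ are admissible, and $\lambda_i^\omega=\BE^\theta\lambda_i$. Subadditivity of entropy and the first inequality in \eqref{E:taylor} give
\[
I_N(k)\ge H(\pi^\theta\,|\,\BP)\ge\sum_iH(\omega_i\,|\,\mu_{\lambda_i^\omega})-\sum_i\BE^\theta w'(\tau_i;\lambda_i^\omega)[\lambda_i-\lambda_i^\omega].
\]
Averaging over $\tau_i$ first, we see that the $i$th term of the last sum equals
\[
\int_0^T\Cov_{\pi^\theta}\Big(\lambda_i(r),\ \frac{\nu_i(r)}{\lambda_i^\omega(r)}-\nu_i\{s>r\}\Big)\,dr.
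\]
Both variables in the covariance change by at most $C\eps_{ij}$ when $\tau_j$ changes. By Theorem \ref{T:gap}, the covariance is $O(\sum_j\eps_{ij}^2)$. Finally, $\sum_{i,j}\eps_{ij}^2\le C\|A\|_F^2$, because $\|A^{\mathsf T}A\|_F\le K\|A\|_F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:pool}]
The assumptions of Theorem \ref{T:gap} hold for large $N$. The map $\ell(\nu)=\nu(\mathcal P\times[0,T])$ is bounded and continuous. By Varadhan's lemma, under $\pi^\theta$ the measures $\boldsymbol\nu^N$ satisfy a large deviations principle whose zeros are the maximizers of $\theta\ell(\nu)-\bar H(\nu)$.

Suppose that, for some $\theta\ge0$, there are two maximizers $\nu$ and $\nu'$. Choose a continuous $f$ with $|f|\le1$ and $\int f\,d\nu-\int f\,d\nu'=4x>0$. By the large deviations lower bound, $\int f\,d\boldsymbol\nu^N$ lies within $x$ of each of these two values with probability $e^{-o(N)}$. By Lemma \ref{L:two}(b), for each $N$ one of the two probabilities is at most $2e^{-cx^2N}$. This is a contradiction, so the maximizer $\nu^\theta$ is unique.

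Compactness of the level sets and lower semicontinuity of $\bar H$ now make $\theta\mapsto\nu^\theta$ continuous. We have $\ell(\nu^0)=\ell_0$. By \eqref{E:law}, $\BP\{L=N\}\ge e^{-CN}$, so $\theta\ell(\nu^\theta)\ge\theta-C$ and $\ell(\nu^\theta)\to1$. Thus each $\ell\in[\ell_0,1)$ equals $\ell(\nu^\theta)$ for some $\theta\ge0$. For this $\theta$,
\[
\bar H(\nu)>\bar H(\nu^\theta)+\theta\big(\ell(\nu)-\ell\big)\qquad\text{for all }\nu\ne\nu^\theta.
\]
So $\nu^\theta$ is the only minimizer in \eqref{E:SSrate}. The infimum in \eqref{E:SSrate} is attained whenever it is finite, so $I$ has at $\ell$ a supporting line that touches its graph nowhere else. This gives strict convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:alg}]
We first sample $\pi^\theta$, for which $\vartheta_i=\theta\one_{\{i\in J\}}$. Let $\kappa_i$ be the probability measure proportional to $\exp[\vartheta_i\one_{\{s\le T\}}]\,\mm(ds)$. By Lemma \ref{L:cond}(a), $\nu_i$ is proportional to $\kappa_i$ times a computable function with values in $[c,C]$. It can therefore be sampled by rejection in $O(1)$ expected trials, each of cost $O(N^2)$.

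The Gibbs sampler has transition operator $1-\genL/N$, which is nonnegative and has spectral gap at least $\gamma/N$. Start it from $\bigotimes_i\kappa_i$, whose density with respect to $\pi^\theta$ is at most $e^{CN}$, uniformly in $\theta$. After $O(N(N+\log(1/\eps')))$ steps its law is within $\eps'$ of $\pi^\theta$. We take $\eps'$ polynomially small in $N$ and $1/\eps$, and cap every rejection loop at a failure probability of the same order. We may then treat all samples as exact.

Let $\theta_r=r/N$. Then $P_k(\theta_{r+1})\le eP_k(\theta_r)$. Estimate $P_k(\theta_0),P_k(\theta_1),\dots$ to within $1/20$, and stop at the first $r$ for which the estimate is at least $1/5$. By \eqref{E:large}, $r=O(N\log(2N))$. By Hoeffding's inequality, $O(\log(N/\eps))$ samples per estimate make all the estimates accurate with probability $1-\eps/8$. Put $\theta=\theta_r$. Then $P_k(\theta)\ge3/20$, and either $\theta=0$ or $P_k(\theta)\le e/4$. In both cases $\BE^\theta V\ge c/N$, by Lemma \ref{L:two}(a) in the second case.

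For (ii), draw from $\pi^\theta$ and accept with probability $V$. By \eqref{E:untilt}, an accepted sample has law $\BP\{\,\cdot\,|\,L\ge k\}$, and $O(N\log(1/\eps))$ trials suffice.

For (i), we use the product estimator of \cite{JS}:
\[
\BP\{L\ge k\}=e^{-\theta k}\,\BE^\theta V\,\prod_{s=0}^{r-1}\BE^{\theta_s}e^{L/N}.
\]
Each factor in the product is the mean of a variable in $[1,e]$, and $\BE^\theta V\ge c/N$ is the mean of a variable in $[0,1]$. Polynomially many samples therefore estimate all $r+1$ means with relative error $\eps/(4(r+1))$, with probability at least $7/8$.
\end{proof}

\section{Conclusion}\label{S:concl}
When single exposures are small, a large default cluster caused by contagion forms in one way only. This holds for every geometry of the network, every strength of total contagion and every loss level above the typical one. The probability of the cluster is governed by a convex rate function, and both the probability and the path can be computed in polynomial time. The examples show that the picture can change with concentrated exposures or with a multiplicative systematic factor.

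Two questions remain. Our threshold $\delta_0$ comes from Gronwall estimates and is very small, and we have not determined its true dependence on $K$ and $T$. We have also not shown that $N^{-1}I_N(N\ell)$ converges along every locally convergent sequence of bounded degree networks.

\begin{thebibliography}{99}
\bibitem{AK} P. Alimonti and V. Kann, Some APX-completeness results for cubic graphs, \emph{Theoret. Comput. Sci.} 237 (2000).
\bibitem{BOPR} R. Baldasso, R. I. Oliveira, A. Pereira and G. Reis, Large deviations for marked sparse random graphs with applications to interacting diffusions, arXiv:2204.08789.
\bibitem{BM} A. Basak and S. Mukherjee, Universality of the mean-field for the Potts model, \emph{Probab. Theory Related Fields} 168 (2017).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, \emph{J. Funct. Anal.} 232 (2006).
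\bibitem{Chatterjee} S. Chatterjee, Spin glasses and Stein's method, \emph{Probab. Theory Related Fields} 148 (2010).
\bibitem{DRST} P. Dai Pra, W. J. Runggaldier, E. Sartori and M. Tolotti, Large portfolio losses: a dynamic contagion model, \emph{Ann. Appl. Probab.} 19 (2009).
\bibitem{DDD} A. Dembo, J.-D. Deuschel and D. Duffie, Large portfolio losses, \emph{Finance Stoch.} 8 (2004).
\bibitem{DPS} D. Duffie, J. Pan and K. Singleton, Transform analysis and asset pricing for affine jump-diffusions, \emph{Econometrica} 68 (2000).
\bibitem{FH} Y. Feld and A. K. Hartmann, Large-deviations of the SIR model around the epidemic threshold, arXiv:2109.08543.
\bibitem{GSS} K. Giesecke, K. Spiliopoulos and R. B. Sowers, Default clustering in large portfolios: typical events, \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, A simple proof of rapid mixing on random regular graphs beyond uniqueness, arXiv:2606.27545.
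\bibitem{HAS} J. Hindes, M. Assaf and I. B. Schwartz, Outbreak size distribution in stochastic epidemic models, \emph{Phys. Rev. Lett.} 128 (2022), 078301.
\bibitem{JS} M. Jerrum and A. Sinclair, Polynomial-time approximation algorithms for the Ising model, \emph{SIAM J. Comput.} 22 (1993).
\bibitem{KKO} Y. Kondratiev, T. Kuna and N. Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials, \emph{Electron. J. Probab.} 18 (2013).
\bibitem{LMY} D. Lacker, S. Mukherjee and L. C. Yeung, Mean field approximations via log-concavity, \emph{Int. Math. Res. Not.} (2024).
\bibitem{LL} J. Leake and A. Li, Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model, arXiv:2611.05228.
\bibitem{MacLaurin} J. MacLaurin, Large deviations of mean-field jump-Markov processes on structured sparse disordered graphs, arXiv:2410.13682.
\bibitem{Survey} K. Spiliopoulos, Systemic risk and default clustering for large financial systems, arXiv:1402.5352.
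\bibitem{SS} K. Spiliopoulos and R. B. Sowers, Default clustering in large pools: large deviations, \emph{SIAM J. Financial Math.} 6 (2015). Statement numbers refer to arXiv:1311.0498.
\bibitem{SY} K. Spiliopoulos and J. Yang, Network effects in default clustering for large systems, arXiv:1812.07645.
\bibitem{SMB} J. Sun, J. Moody and T. Barthel, Rare-event sampling for stochastic dynamics in network systems using cluster updates, arXiv:2608.16171.
\bibitem{TA} A. Taitelbaum and M. Assaf, Extreme outbreaks in non-Markovian epidemics on complex networks, arXiv:2607.24615.
\bibitem{Wang} S. Wang, Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$, arXiv:2608.22159.
\end{thebibliography}

\end{document}
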